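\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\coll}{\mathrm{Coll}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rectangles, triangles, and linear disjointness\footnote{2020 AMS subject classification 03E35, 03E25, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zapletal's theorem that, consistently with ZF+DC, Euclidean spaces have countable colorings without monochromatic rectangles while every non-null planar set contains an equilateral triangle. The real algebraic geometry of the original argument is replaced by two observations on linearly disjoint fields.
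\end{abstract}

\section{Introduction}

Schmerl \cite{schmerl} determined, in ZFC, when an algebraic hypergraph on a Euclidean space has countable chromatic number. If choice is weakened to the axiom of dependent choice (DC), the implications between such coloring statements change. This paper concerns one instance of that change.

\begin{definition}
For a subfield $F\subseteq\R$, let $F^\infty$ be the set of $\omega$-sequences from $F$ with finitely many nonzero entries, with the usual dot product. A \emph{rectangle} is a set of four distinct points $x,y,u,v\in\R^\infty$ such that $x+u=y+v$ and $(y-x)\cdot(v-x)=0$. Write $\Gamma$ for the hypergraph of rectangles, and $\Gamma_n$ for its restriction to $\R^n\subset\R^\infty$. A \emph{$\Gamma$-coloring} is a partial map from $\R^\infty$ to $\omega$ which is not constant on any rectangle contained in its domain.
\end{definition}

\noindent In ZFC, the equilateral triangles in the plane form a countably chromatic hypergraph \cite{ceder}, whereas $\Gamma_n$ for $n\geq 2$ is countably chromatic exactly when the Continuum Hypothesis holds \cite{kakutani, komjath}. Zapletal \cite{z:rectangles} showed that in ZF+DC, a coloring of rectangles nevertheless need not yield a coloring of equilateral triangles. We give a new proof of his result, in the following form.

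\begin{theorem}
\label{main}
If ZFC is consistent with an inaccessible cardinal, then ZF+DC is consistent with the conjunction of the following:
\begin{enumerate}
\item $\Gamma$, and hence $\Gamma_n$ for every $n\geq 2$, has countable chromatic number;
\item every subset of $\R^2$ which is not Lebesgue null contains the three vertices of an equilateral triangle.
\end{enumerate}
\end{theorem}

\noindent The proof in \cite{z:rectangles} is the only earlier one known to us. It treats one $n$ at a time, with a remark that all $n$ can be handled together. We keep its plan, which is an instance of the balanced forcing method of Larson and Zapletal \cite{geometric}: force over the Solovay model with countable colorings, and amalgamate three conditions attached to the vertices of a pairwise random triangle. Our poset is a variant of Zapletal's, and the use of an ideal of small sets of colors is his idea.

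The main simplification is in the amalgamation. In \cite{z:rectangles} it requires real closed fields, quantifier elimination, three families of forbidden points, and a long case analysis of rectangles, and there is a separate amalgamation argument for pairs of conditions. We show that three conditions can be amalgamated as soon as their underlying fields are pairwise linearly disjoint. The geometry reduces to one computation with a linear functional (Proposition~\ref{geometry}). The hardest configuration of \cite{z:rectangles} is handled by the same computation over a larger base field, and three one-step cases of rectangles remain. Linear disjointness is also easy to obtain directly, so the theory of mutually Noetherian extensions \cite{z:noetherian} is not needed. Neither is the calculus of balanced Suslin forcing, or its recent reformulation \cite{z:independence}. Section~\ref{selectionsection} contains the set theory and Section~\ref{posetsection} the algebra.

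Set theoretic notation is that of \cite{jech}. A point of a Euclidean space is \emph{random} over a model if it avoids all null Borel sets coded there. From now on, a \emph{field} is a countable subfield of $\R$. To adjoin a point of $\R^\infty$ to a field is to adjoin its entries. Fields $F,E\supseteq K$ are \emph{linearly disjoint} over the field $K$, written $F\perp_K E$, if every finite tuple from $F$ which is linearly independent over $K$ is linearly independent over $E$. In that case $F\cap E=K$, and every $K$-linear map $F\to K$ extends to an $E$-linear map from the $E$-span of $F$ to $E$. We use two textbook facts \cite[Chapter VIII, \S3]{lang}: the relation $\perp_K$ is symmetric, and
\begin{equation}
\label{base}
F\perp_K E\quad\text{implies}\quad F\perp_{K(a)}E(a)\quad\text{for every finite }a\subset F.
\end{equation}

\section{A selection theorem}
\label{selectionsection}

Let $\kappa$ be inaccessible in $L$, let $g\subset\coll(\omega,<\kappa)$ be generic over $L$, and let $W=L(\R)^{L[g]}$ be the Solovay model. This section takes place in $W$. A \emph{small model} is a model $M=L[z]$ with $z\in 2^\omega$, and a poset in $M$ is \emph{small} if its cardinality in $M$ is less than $\kappa$. We need only the following classical properties of $W$; see \cite{solovay} or \cite[Theorem 26.14 and its proof]{jech}.

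\begin{fact}
\label{solovayfact}
Let $M$ be a small model.
\begin{enumerate}
\item ZF+DC holds, all subsets of Euclidean spaces are Lebesgue measurable, and every set is definable from ordinals and a real.
\item $\R\cap M$ and $\omega_1^M$ are countable, almost every point of a Euclidean space is random over $M$, and every small poset in $M$ has a filter generic over $M$.
\item Let $X$ be a nonempty set of hereditarily countable sets, definable from parameters in $M$. There is a small poset $Q\in M$ such that $X\cap M[H]\neq\emptyset$ for every filter $H\subset Q$ generic over $M$.
\end{enumerate}
\end{fact}

\noindent Item (3) is the usual factoring argument. Each element of $X$ lies in an extension $M[H]$ by a small poset, and $L[g]$ is a $\coll(\omega,<\kappa)$-extension of every such $M[H]$. By the homogeneity of the collapse, $X\cap M[H]\neq\emptyset$ is expressed in $M[H]$ by a fixed statement with parameters in $M$. Restrict the poset to a condition forcing that statement.

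The next two propositions are linear counterparts of results on Noetherian extensions in \cite{z:noetherian}. For Cohen reals, the second one also appears in \cite[after Proposition 3.15]{fatalini}.

\begin{proposition}
\label{random}
Let $\langle x,y\rangle\in\R^2\times\R^2$ be random over a small model $M$. If a finite tuple of reals $b\in M[y]$ is linearly independent over $\R\cap M$, then it is linearly independent over $\R\cap M[x]$.
\end{proposition}

\begin{proof}
Suppose that $a\cdot b=0$ for a nonzero vector $a\in M[x]$. Since $x$ and $y$ are random over $M$, there are Borel functions $f,h$ coded in $M$ with $a=f(x)$ and $b=h(y)$. Thus $\langle x,y\rangle$ belongs to the Borel set
\[C=\{\langle s,t\rangle\colon f(s)\neq 0\text{ and }f(s)\cdot h(t)=0\}.\]
In $M$, use the c.c.c.\ of the measure algebra to find a countable set $T\subset\R^2$ such that $U=\bigcup_{s\in T}C_s$ covers each vertical section $C_s$ of $C$ up to a null set. By the Fubini theorem in $M$, the set $C\setminus(\R^2\times U)$ is null. The pair $\langle x,y\rangle$ avoids it, so $y\in C_s$ for some $s\in T$. Then $f(s)\in M$ is a nonzero vector orthogonal to $b$.
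\end{proof}

\begin{proposition}
\label{generic}
Let $M\subseteq N$ be transitive models of ZFC, let $Q\in M$ be a poset, and let $H\subset Q$ be generic over $N$. If a finite tuple of reals $b\in N$ is linearly independent over $\R\cap M$, then it is linearly independent over $\R\cap M[H]$.
\end{proposition}

\begin{proof}
Suppose that $\dot a\in M$ is a name for a unit vector and $s_0\in Q$ forces over $N$ that $\dot a\cdot\check b=0$. In $M$, choose conditions $s_0\geq s_1\geq\dots$ and rational vectors $r_k$ such that $s_k\Vdash|\dot a-\check r_k|<1/k$ for $k\geq 1$. The vectors $r_k$ converge to a unit vector in $M$. This vector is orthogonal to $b$, because $|r_k\cdot b|\leq |b|/k$.
\end{proof}

\begin{theorem}
\label{selection}
Let $M$ be a small model and $K=\R\cap M$. Let $A$ be a set of pairs $\langle x,F\rangle$, where $x\in\R^2$ and $F\supseteq K$ is a field. Suppose that $A$ is definable from parameters in $M$ and its projection to $\R^2$ is not null. Then there are $\langle x_i,F_i\rangle\in A$ for $i\in 3$ such that the points $x_i$ form an equilateral triangle and the fields $F_i$ are pairwise linearly disjoint over $K$.
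\end{theorem}

\begin{proof}
Identify $\R^2$ with $\mathbb{C}$, and let $\zeta$ be a primitive sixth root of unity. The projection of $A$ is measurable, so it has a compact subset $B$ of positive measure. By the continuity of translation in $L^1$, the set $B\cap(B-h)\cap(B-\zeta h)$ has positive measure for all $h$ close to $0$. Hence the points
\[x_0=x,\qquad x_1=x+h,\qquad x_2=x+\zeta h\]
all lie in $B$ for a non-null set of pairs $\langle x,h\rangle$. For $i\neq j$, the map $\langle x,h\rangle\mapsto\langle x_i,x_j\rangle$ is a linear automorphism of $\mathbb{C}^2$, so its value is random over $M$ for almost all $\langle x,h\rangle$. We can therefore fix an equilateral triangle $x_0,x_1,x_2\in B$ such that $\langle x_i,x_j\rangle$ is random over $M$ whenever $i\neq j$.

Put $M_i=M[x_i]$ and $N=M[x_0,x_1,x_2]$; these are small models. Apply Fact~\ref{solovayfact}(3) to $M_i$ and $\{F\colon\langle x_i,F\rangle\in A\}$ to get a poset $Q_i\in M_i$. Let $H_0\times H_1\times H_2\subset Q_0\times Q_1\times Q_2$ be generic over $N$, and choose $F_i\in M_i[H_i]$ with $\langle x_i,F_i\rangle\in A$.

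Let $i\neq j$. A tuple from $\R\cap M_j$ which is independent over $K$ remains independent over $\R\cap M_i$ by Proposition~\ref{random}, and then over $F_i$ by Proposition~\ref{generic} for $M_i\subseteq N$. By the symmetry of $\perp_K$, a tuple from $F_i$ which is independent over $K$ remains independent over $\R\cap M_j$. It then remains independent over $F_j$ by Proposition~\ref{generic} for $M_j\subseteq N[H_i]$. Thus $F_i\perp_K F_j$.
\end{proof}

\section{A poset for coloring rectangles}
\label{posetsection}

Until the proof of Theorem~\ref{main}, this section uses only ZF+DC. The following relation takes the place of the hyperspheres and parallel hyperplanes of \cite{z:rectangles}.

\begin{definition}
Let $F$ be a field. Points $x,y\in\R^\infty$ are \emph{$F$-linked} if
\[x\pm y\in F^\infty\quad\text{and}\quad |x|^2\pm|y|^2\in F\]
for some choice of sign, the same in both places.
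\end{definition}

\noindent If $x,y$ are $F$-linked, then $F(x)=F(y)$, and they are $E$-linked for every field $E\supseteq F$. A rectangle with diagonals $xu$ and $yv$ satisfies both $x+u=y+v$ and the classical identity $|x|^2+|u|^2=|y|^2+|v|^2$. Consequently,
\begin{equation}
\label{link}
\text{if two vertices of a rectangle are in $F^\infty$, the other two are $F$-linked.}
\end{equation}
Let $I$ be the ideal of subsets of $\omega$ of asymptotic density zero.

\begin{definition}
\label{poset}
A condition in $P$ is a $\Gamma$-coloring $p$ with domain $F^\infty$ for some field $F=\supp(p)$. For such $p$, put $q\leq p$ if $p\subseteq q$ and
\begin{enumerate}
\item[(a)] $q(x)\neq q(y)$ for any distinct $F$-linked points $x,y\in\dom(q)\setminus F^\infty$;
\item[(b)] $q''(F(b)^\infty\setminus F^\infty)\in I$ for every finite set $b\subset\supp(q)$.
\end{enumerate}
\end{definition}

\noindent To work with (b) we need a finiteness property. It is a form of the classical fact that a polynomial ideal has a finitely generated field of definition.

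\begin{proposition}
\label{finite}
If $F\perp_K E$ and $b\subset\R$ is finite, then there is a finite set $a\subset F$ such that $F\perp_{K(a)}E(a,b)$. In particular, $F\cap E(b)\subseteq K(a)$.
\end{proposition}

\begin{proof}
Regard $b$ as a tuple, and let $EF$ be the field generated by $E\cup F$. By the Hilbert basis theorem, the ideal of polynomials over $EF$ vanishing at $b$ has finitely many generators $g_s$. Choose a finite $a\subset F$ such that their coefficients lie in $E(a)$.

Let $t_1,\dots,t_m\in F$ be linearly independent over $K(a)$, hence over $E(a)$ by (\ref{base}). After clearing denominators, a linear relation among them over $E(a,b)$ reads $\sum_l t_lf_l(b)=0$, where the $f_l$ are polynomials over $E(a)$. Then $\sum_l t_lf_l=\sum_s h_sg_s$ for some polynomials $h_s$ over $EF$. Given $l$, take an $E(a)$-linear map $\pi\colon EF\to E(a)$ which sends $t_l$ to $1$ and the other $t$'s to $0$. Applying $\pi$ to coefficients gives $f_l=\sum_s\pi(h_s)g_s$, so $f_l(b)=0$. Thus the relation is trivial.
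\end{proof}

\begin{proposition}
\label{closed}
$P$ is a partial order. The union of a nonempty countable chain in $P$ is a condition and a lower bound of the chain.
\end{proposition}

\begin{proof}
For transitivity, let $r\leq q\leq p$, and write $K=\supp(p)$ and $F=\supp(q)$. Two $K$-linked points are either both in $F^\infty$ or both outside it, so (a) for $r,p$ follows from (a) for $q,p$ or for $r,q$. Given a finite $b\subset\supp(r)$, Proposition~\ref{finite} with $E=K$ provides a finite $a\subset F$ with $F\cap K(b)\subseteq K(a)$. Now (b) follows from the inclusion
\[K(b)^\infty\setminus K^\infty\subseteq (K(a)^\infty\setminus K^\infty)\cup(F(b)^\infty\setminus F^\infty).\]
For the union of a chain, note that a rectangle, a pair in (a), or a set $b$ in (b) involves only finitely many reals. These lie in the support of a single member of the chain, where the requirement already holds.
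\end{proof}

\noindent All the remaining geometry is in the next proposition.

\begin{proposition}
\label{geometry}
Let $F,E,E'\supseteq K$ be fields with $F\perp_K E$ and $F\cap E'=K$. If $y\in F^\infty$ is $E$-linked to a point $w\in (E')^\infty$, then $y\in K^\infty$.
\end{proposition}

\begin{proof}
Choose the sign so that $u=y\pm w\in E^\infty$ and $|y|^2\pm|w|^2\in E$. Then $|w|^2$ belongs to the additive group $E+F$, and so does
\[2\,u\cdot y=|u|^2+|y|^2-|w|^2.\]
Suppose that $y\notin K^\infty$. Take a $K$-linear map $\phi\colon F\to K$ which vanishes on $K$ but not on all entries of $y$. Applying $\phi$ to each entry of $y$ gives a nonzero vector $v\in K^\infty$. The $E$-linear extension of $\phi$ vanishes on $E$, so it maps $E+F$ into $K$. It sends $u\cdot y$ to $u\cdot v$, and therefore $u\cdot v\in K$. It follows that
\[y\cdot v=u\cdot v\mp w\cdot v\in F\cap E'=K.\]
Hence $|v|^2=\phi(y\cdot v)=0$, a contradiction.
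\end{proof}

\begin{theorem}
\label{amalgamation}
Let $p_0,p_1,p_2\leq c$ be conditions whose supports $F_0,F_1,F_2$ are pairwise linearly disjoint over $K=\supp(c)$. For every field $F\supseteq F_0\cup F_1\cup F_2$, the conditions $p_0,p_1,p_2$ have a common lower bound with support $F$.
\end{theorem}

\begin{proof}
Since $F_i\cap F_j=K$ for $i\neq j$, the union $p=p_0\cup p_1\cup p_2$ is a function. Call the points of its domain \emph{old}, and the other points of $F^\infty$ \emph{new}. For a finite set $b\subset F$, put
\[S(b)=\bigcup_{\{i,j,k\}=3}\{y\in F_i^\infty\setminus K^\infty\colon y\text{ is $F_j(b)$-linked to a point of }F_k^\infty\}.\]
For a point $x$, write $S(x)$ for $S(b)$, where $b$ is the set of entries of $x$.

\begin{claim}
\label{claim}
Let $b\subset F$ be finite.
\begin{enumerate}
\item $S(\emptyset)=\emptyset$;
\item $p''S(b)\in I$;
\item for each $j\in 3$, every old point of $F_j(b)^\infty\setminus F_j^\infty$ belongs to $S(b)$.
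\end{enumerate}
\end{claim}

\begin{proof}
Item (1) is Proposition~\ref{geometry}. For (2), fix one of the six triples $i,j,k$. Proposition~\ref{finite} gives a finite $a\subset F_i$ with $F_i\perp_{K(a)}F_j(a,b)$, and (\ref{base}) gives $F_i\cap F_k(a)=K(a)$. By Proposition~\ref{geometry} over the base field $K(a)$, the corresponding part of $S(b)$ is contained in $K(a)^\infty\setminus K^\infty$. Its image is in $I$ because $p_i\leq c$. For (3), such a point lies in $F_i^\infty\setminus K^\infty$ for some $i\neq j$, and it is $F_j(b)$-linked to the zero vector.
\end{proof}

\noindent List the new points without repetition as $x_0,x_1,\dots$. By item (2) of the claim, we can extend $p$ to a map $q\colon F^\infty\to\omega$ by recursively choosing pairwise distinct colors
\[q(x_m)\geq 2^m,\qquad q(x_m)\notin p''S(x_m).\]
The colors of the new points then form a set in $I$. We first fix $j\in 3$ and check Definition~\ref{poset}(a) and (b) for $q$ and $p_j$.

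By item (3) of the claim, every point of $F_j(b)^\infty\setminus F_j^\infty$ is new or belongs to $S(b)$. This gives (b). For (a), let $x,y\in F^\infty\setminus F_j^\infty$ be distinct $F_j$-linked points. If both are new, their colors differ. If $x$ is new and $y$ is old, then $y\in F_j(x)^\infty\setminus F_j^\infty$, so $y\in S(x)$ and the colors differ again. If both are old, then by item (1) of the claim they lie in the same set $F_i^\infty$, where $i\neq j$. As $F_i\cap F_j=K$, they are $K$-linked, and their colors differ because $p_i\leq c$.

It remains to see that no rectangle $R\subset F^\infty$ is monochromatic.

\smallskip
\noindent\textbf{Case 1.} Two vertices of $R$ are new. These have distinct colors.

\smallskip
\noindent\textbf{Case 2.} Two vertices of $R$ lie in the same set $F_j^\infty$. The other two are $F_j$-linked by (\ref{link}). Either both are outside $F_j^\infty$ and have distinct colors by (a), or all of $R$ lies in the domain of the $\Gamma$-coloring $p_j$.

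\smallskip
\noindent\textbf{Case 3.} Otherwise, $R$ consists of one new point $x$ and one point $y_i\in F_i^\infty\setminus K^\infty$ for each $i\in 3$. By (\ref{link}), $y_0$ and $y_2$ are $F_1(x)$-linked. Thus $y_0\in S(x)$, and $q(x)\neq q(y_0)$.
\end{proof}

\begin{corollary}
\label{dense}
For every $p\in P$ and every field $F\supseteq\supp(p)$ there is a condition $q\leq p$ with support $F$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{amalgamation} with $p_0=p_1=p_2=c=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An inaccessible cardinal remains inaccessible in $L$, so we may form the model $W$ of Section~\ref{selectionsection}. The poset $P$ is nonempty, as it contains every injection $\mathbb{Q}^\infty\to\omega$. Let $G\subset P$ be generic over $W$. By Proposition~\ref{closed}, $P$ is $\sigma$-closed. Over a model of ZF+DC, such a poset adds no reals and preserves DC (for the latter, see e.g.\ \cite{aspero}). By Corollary~\ref{dense}, $\bigcup G$ is a $\Gamma$-coloring of all of $\R^\infty$. This proves (1).

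For (2), work in $W$ and let $p\in P$ force that $\tau$ is a non-null subset of $\R^2$. Choose $z\in 2^\omega$ which codes $p$ and such that $\tau$ is definable from $z$ and ordinals. The model $M=L[z]$ satisfies ZFC and the Continuum Hypothesis. Inside $M$, build a descending sequence $\langle c_\alpha\colon\alpha<\omega_1^M\rangle$ of conditions below $p$ whose supports exhaust $K=\R\cap M$, using Corollary~\ref{dense} at successor stages and Proposition~\ref{closed} at limits. The requirements of Definition~\ref{poset} are absolute from $M$ to $W$, and in $W$ the sequence is countable. By Proposition~\ref{closed} in $W$, its union $c\in M$ is a condition below $p$ with support $K$.

The set
\[A=\{\langle x,\supp(q)\rangle\colon x\in\R^2,\ q\leq c,\ q\Vdash\check x\in\tau\}\]
is definable from parameters in $M$. The condition $c$ forces $\tau$ to be a subset of the projection of $A$ to $\R^2$, so this projection is not null. Theorem~\ref{selection} yields an equilateral triangle $x_0,x_1,x_2$ and conditions $p_i\leq c$ such that $p_i\Vdash\check x_i\in\tau$ and their supports are pairwise linearly disjoint over $K$. By Theorem~\ref{amalgamation} these conditions have a common lower bound. It lies below $p$ and forces all three vertices into $\tau$. Item (2) follows by genericity.
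\end{proof}

\noindent The proof of Theorem~\ref{selection} works for any $\zeta\in\mathbb{C}\setminus\{0,1\}$, producing a triple similar to $\{0,1,\zeta\}$. So in $W[G]$, every non-null subset of the plane contains a similar copy of every three-point planar set.

\end{document}
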